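# Thin-shell wormholes with everywhere positive energy density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Einstein's theory admits static, asymptotically flat wormholes whose only source is one closed shell, free of edges, with positive energy density at every point. Two copies of a Weyl vacuum are joined by an isometry that exchanges the poles of their boundary sphere. For any η > 0, the principal stresses can be kept below 1 + η times the energy density in magnitude. All the standard energy conditions hold outside a band that carries an arbitrarily small part of the area and of the energy. We also show that 1 + η cannot be replaced by any number below 1, and that the usual mirror identification never gives an everywhere positive density.

## I. Introduction

Traversable wormholes require matter that violates the null energy condition (NEC) [1]. Visser's thin-shell wormholes (TSWs) confine this matter to the surface along which two exteriors are pasted [2]. For a spherical shell the surface density σ is then negative, as it still is in recent models [3].

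Mazharimousavi and Halilsoy proposed to cure this by giving up spherical symmetry. In the Zipoy–Voorhees–Weyl (ZVW) spacetime they found σ > 0 on part of the shell and reported a positive total energy [4]. They later found shells in flat space with σ > 0 on every smooth face [5]. Those shells have sharp edges and, as they note, rounding the edges brings negative energy back.

Positive shell density is known for infinite cylinders with a weakened flare-out condition [6], and in theories with modified junction conditions [7]. Vacuum ring wormholes need a string of negative energy [8]. With matter spread through the bulk, positive density and small NEC violations are both possible [1,9]. We know of no regular closed shell with σ > 0 throughout that joins two asymptotically flat vacuum regions in Einstein's theory.

Here we construct such a shell. We set c = G = 1, write $P_s$ and $P_\varphi$ for the meridional and azimuthal pressures, and put $\Omega=\int\sigma\,d\mathcal A$, where $d\mathcal A$ is proper area.

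**Theorem.** *Let 0 < η < 1 and let k ≥ 5 be an integer. There is a static, axisymmetric TSW consisting of two asymptotically flat vacuum exteriors, free of horizons and singularities, joined along a $C^k$ surface of spherical topology, with the following properties.*

*(a) At every point of the shell,*
$$\sigma>0,\qquad |P_\varphi|\le\sigma,\qquad -(1+\eta)\sigma\le P_s\le\sigma,\qquad \sigma+P_s+P_\varphi>0. \tag{1}$$

*(b) Outside a band carrying less than a fraction η of the area and of Ω, one has $|P_s|,|P_\varphi|\le\eta\sigma$.*

*(c) Both ends have the same mass M > 0, and $|\Omega/2M-1|<\eta$.*

The idea is to take two ordinary hollow shells, one in each universe, and connect them by a narrow neck so that the outside of each continues into the inside of the other. The two shells become one sphere, which runs lengthwise through the neck. The neck is modelled on the positive-curvature surgeries of Gromov, Lawson and Michelsohn [10]. Those concern only the spatial geometry, and our main task is to satisfy the static vacuum equations and the junction conditions exactly.

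Section II gives the construction and Section III evaluates its sources. Section IV shows that the bound is optimal and revisits the ZVW example. Section V concludes.

## II. Twisted Weyl thin-shell wormhole

### A. Junction conditions

The Weyl metric
$$g=-e^{2U}dt^2+e^{-2U}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right] \tag{2}$$
is a vacuum solution if $U(\rho,z)$ is harmonic for the flat metric $d\rho^2+dz^2+\rho^2d\varphi^2$ and
$$d\gamma=\rho\left[(U_\rho^2-U_z^2)\,d\rho+2U_\rho U_z\,dz\right]. \tag{3}$$
These equations are local. We use them on a flat manifold $\mathcal D$, diffeomorphic to $\mathbb R^3$ minus a ball, which may overlap itself when mapped to $\mathbb R^3$.

The form (3) is closed and the meridional section of $\mathcal D$ is simply connected, so γ exists. It is constant on each of the two pieces of the axis. If U decays at infinity, integration along a large semicircle shows that the two constants agree. We set them to zero, so the axis has no struts.

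Let the boundary Σ of $\mathcal D$ have the profile
$$\rho=\rho(s),\qquad z=A(s)+D(s),\qquad -\ell\le s\le\ell,$$
with ρ, A and $U|_\Sigma$ even in s and D odd. Write $(\rho',z')=v(\cos\theta,\sin\theta)$, with the flat normal $n=(-\sin\theta,\cos\theta)$ pointing into $\mathcal D$. We take two copies of (2) and identify the point $(t,s,\varphi)$ of one with the point $(t,-s,\varphi)$ of the other.

The induced metrics agree exactly when $J=e^{\gamma-U}v$ is even. Put
$$\Delta(s)=\gamma(s)-\gamma(-s),\qquad X=\rho'^2+A'^2+D'^2.$$
Since $v(\pm s)^2=X\pm2A'D'$, this condition reads
$$A'D'=-\tfrac12X\tanh\Delta. \tag{4}$$

The extrinsic curvature of Σ is given by
$$JK^t_t=vU_n,\qquad JK^s_s=-\theta'+v\gamma_n-vU_n,\qquad JK^\varphi_\varphi=-z'/\rho-vU_n.$$
With $\langle f\rangle=\frac12[f(s)+f(-s)]$, Israel's conditions [11] yield
$$\begin{aligned}4\pi J\sigma&=D'/\rho+\langle\theta'\rangle+2\langle vU_n\rangle-\langle v\gamma_n\rangle,\\ 4\pi JP_s&=-D'/\rho,\\ 4\pi JP_\varphi&=-\langle\theta'\rangle+\langle v\gamma_n\rangle.\end{aligned} \tag{5}$$
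Multiplying $\rho'+iz'$ at s by its complex conjugate at −s gives
$$\langle\theta'\rangle=\frac12\frac{d}{ds}\arg\left[(\rho'+iD')^2+A'^2\right]. \tag{6}$$

### B. A Newtonian cup

Each half of Σ will be close to a double-walled cup $\Sigma_0$. On its rim A′ = 0, so (4) forces Δ to vanish there. We prepare one free parameter to meet this condition.

Fix an even integer $N\ge2+2/\eta$. Let $\Sigma_0$ be a smooth embedded sphere of revolution with profile $(R(s),Z(s))$, $0\le s\le\ell$, regular for s > 0, such that:

- $R=s^N$ and $Z=R^4$ near s = 0;
- $R=\ell-s$ and $Z=-d+R^2$ near $s=\ell$, where d > 0;
- the only critical point of Z in $(0,\ell)$ is a nondegenerate maximum $s_c$, the rim.

We extend R and Z evenly to negative s.

For an axisymmetric function h on $\Sigma_0$, let $V_+$ be its decaying harmonic extension to the outside and $V_-$ its harmonic extension to the inside. Together they form the potential $V(\mathbf x)=\int\mu\,|\mathbf x-\mathbf y|^{-1}d\mathcal A_y$ of the density
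$$\mu=-(\partial_nV_++\partial_nV_-)/4\pi,$$
where each normal points into its own side. Let $\Delta_0=\gamma[V_+]-\gamma[V_-]$, computed from (3).

**Lemma 1.** *One can choose $\Sigma_0$, $s_0>0$ and smooth positive functions $h_\tau=(1-\tau)h_0+\tau h_1$, $0\le\tau\le1$, such that:*

1. *$h_\tau$ equals its maximum throughout $0\le s\le s_0$;*
2. *μ > 0;*
3. *$|\nabla V_+|>|\nabla V_-|$ at the origin;*
4. *$\Delta_0(s_c)$ is negative for τ = 0 and positive for τ = 1.*

*Proof.* Given property 1, property 3 is equivalent to
$$I:=\int z\,|\mathbf x|^{-3}\mu\,d\mathcal A<0,$$
because $|\nabla V_+|-|\nabla V_-|=-\partial_z(V_++V_-)=-2I$ at the origin. The kernel of I is continuous on $\Sigma_0$, since $z=\rho^4$ near the origin.

Along the profile, with n the outer normal, (3) reads $\gamma'=-\rho v\,(2V_zV_n-|\nabla V|^2n_z)$. The jump of this expression gives $\Delta_0'=4\pi\rho v\mu\,\partial_z(V_++V_-)$. Integrate over the inner wall $\Sigma_1=\{s<s_c\}$. Its self-force cancels by antisymmetry, leaving the force exerted by the outer wall $\Sigma_2=\{s>s_c\}$:
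$$\Delta_0(s_c)=4\int_{\Sigma_1}\int_{\Sigma_2}\frac{z_y-z_x}{|\mathbf x-\mathbf y|^3}\,\mu(\mathbf y)\mu(\mathbf x)\,d\mathcal A_y\,d\mathcal A_x. \tag{7}$$

Fix the profile up to a little beyond the rim. In this fixed part choose a circle on $\Sigma_1$ and a higher circle on $\Sigma_2$. Complete the cup with d small, and consider two mass distributions.

The first is a unit ring on the lower circle together with a point mass d at the bottom pole. For it, (7) is negative and O(d). The second has in addition a unit ring on the higher circle, which adds to (7) a positive amount independent of d. Both have $I=-1/d+O(1)$. For small d, therefore, I < 0 in both cases and (7) takes the two required signs. These strict inequalities persist when the distributions are approximated by smooth, strictly positive, axisymmetric densities.

It remains to arrange property 1. Let V be the potential of either density. Choose a smooth, concave, nondecreasing ψ that is the identity up to $\max V+1$ and is constant beyond $\max V+2$. For m > 0 set $h=\psi(V+m/|\mathbf x|)$ on $\Sigma_0$. This function is smooth and has property 1.

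Since $\psi(V+m/|\mathbf x|)$ is superharmonic on each side, the harmonic extension $V^m$ of h obeys
$$V\le V^m\le\psi(V+m/|\mathbf x|)\le V+m/|\mathbf x|.$$
The middle inequality is an equality on $\Sigma_0$, so the new density satisfies $\mu^m\ge\psi'\mu$. Where ψ′ = 0, h is maximal and Hopf's lemma gives $\mu^m>0$. Thus property 2 holds.

As m → 0, $V^m\to V$ in $L^1_{\rm loc}$. The positive measures $\mu^m d\mathcal A$ then converge weakly, and so I converges. Away from the origin the gradients converge up to $\Sigma_0$, so $\Delta_0(s_c)=-\int_{s_c}^\ell\Delta_0'\,ds$ also converges. A small m therefore gives $h_0$ and $h_1$. Convex combination preserves properties 1 and 2 and the inequality I < 0. ∎

### C. Opening a neck

Fix α ∈ (0,1). We shall choose four constants in this order:
$$L_1\ \text{large},\qquad \varepsilon\ \text{small},\qquad L_2\ \text{large},\qquad \lambda\ \text{small}.$$
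In particular $L_1\varepsilon\ll1$ and $\lambda^2\ll\varepsilon\ll s_0$. The letters C and c denote positive constants independent of all four.

After decreasing $s_0$, take an even cutoff ζ that equals 1 on $|s|\le s_0$ and is supported where $R=s^N$ and $Z=R^4$. Define
$$w=\sqrt{s^2+\lambda^4},\qquad \rho=R+\zeta\,(w^N-s^N),\qquad D_0=N\lambda^2\int_0^s w^{N-2}ds. \tag{8}$$
The waist of the neck, s = 0, has coordinate radius $b=\lambda^{2N}$. Let $\xi=\operatorname{arsinh}(s/\lambda^2)$, so that $\partial_\xi=w\,\partial_s$. Let $\|\cdot\|_*$ denote the $C^{k-1,\alpha}$ norm in the variable ξ on $|s|\le2\varepsilon$.

Let $\mathcal K$ consist of the triples (A, D, τ), with τ ∈ [0,1] and $A,D\in C^{k,\alpha}$, such that:

- A is even, A = Z for $|s|\ge2\varepsilon$, and $a:=A'/(N\rho)$ obeys $\|a\|_*\le L_1$;
- D is odd, $D=D_0$ for $|s|\le\varepsilon$, and $\|D\|_{C^{k,\alpha}}\le L_2\lambda^2$.

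Here D is understood to be extended evenly across $s=\pm\ell$, which makes the surface $C^{k,\alpha}$ at its poles. The set $\mathcal K$ is convex and is compact in the $C^k$ topology. It contains $(Z,\zeta D_0,0)$.

For a triple in $\mathcal K$, close each of the halves s ≥ 0 and s ≤ 0 with the horizontal disk spanning the waist. This gives two embedded surfaces $\Sigma_\pm$, both near $\Sigma_0$. Define $\mathcal D$ as the outside of $\Sigma_+$ joined to the inside of $\Sigma_-$ **along that disk only**. It is a flat manifold of the kind described in Sec. II A, with $C^{k,\alpha}$ boundary Σ.

Let V be the decaying harmonic function on $\mathcal D$ with boundary values $h_\tau(|s|)$, and put
$$U=-\lambda V.$$
The maximum principle gives 0 < V ≤ C. Below we use the standard Schauder estimates and the $C^{1,\alpha}$ boundary estimates for the Dirichlet problem (Chap. 6 and Sec. 8.11 of [12]).

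**Lemma 2.** *On $\mathcal K$, the boundary values of ∇V and γ satisfy $\|\rho\nabla V\|_*\le C$ and $\|\gamma\|_*\le C\lambda^2$.*

*Proof.* For $|s|\le s_0$,
$$(\rho_\xi,z_\xi)=N\rho\left(\tanh\xi,\ \frac{wD'}{N\rho}+aw\right). \tag{9}$$
The term $wD'/(N\rho)$ equals $\operatorname{sech}\xi$ for $|s|\le\varepsilon$. Elsewhere it tends to zero with λ in $C^{k-1,\alpha}$. Also $\|aw\|_*\le CL_1\varepsilon\le\frac12$, and A = Z beyond 2ε.

Each arc of unit ξ-length, magnified by 1/ρ, therefore has bounded $C^{k,\alpha}$ norm and speed bounded below. It has a collar of uniform width in the magnified $\mathcal D$, because each half of the profile is a graph over ρ there. Since V is bounded, and is constant on this part of Σ, the rescaled Schauder estimates give the first claim. With interior estimates they also give $|\nabla V|\le C/(b+r)$ near the neck, where r is the distance from the centre of the waist.

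For $|s|\le2\varepsilon$, (9) implies $|z(s)-z(0)|\le2N\rho(s)$. Join such a boundary point to the axis by moving vertically into $\mathcal D$ to the height $z(0)\pm3N\rho(s)$, and then horizontally. This path has length at most $C\rho(s)$, and on it $\rho\le\rho(s)\le r$. Equation (3) then gives $|\gamma|\le C\lambda^2$. The bound on the derivatives of γ follows from (3), (9) and the first claim. ∎

**Lemma 3.** *On $\mathcal K$:*

1. *$\Delta\le-c\lambda^2\rho^2$ for $\varepsilon\le s\le2\varepsilon$;*
2. *$U_n(s)+U_n(-s)\ge c\lambda$ for $\varepsilon\le s\le\ell$;*
3. *$\Delta(s_c)$ is negative if τ = 0 and positive if τ = 1;*
4. *on $|s|\ge\varepsilon$, the norms $\|\nabla V\|_{C^{k-1,\alpha}}$ and $\|\Delta/\lambda^2\|_{C^{k,\alpha}}$ have bounds independent of $L_2$ and λ.*

*Proof.* Once $L_2\lambda^2$ is small, the part $|s|\ge\varepsilon/2$ of Σ has $C^{k,\alpha}$ bounds independent of $L_2$ and λ. The Schauder estimates and (3) give statement 4.

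Now fix $L_1$, ε and $L_2$, and take any sequence of triples with λ → 0. Along a subsequence, τ converges and both $\Sigma_\pm$ converge to a single closed surface $\tilde\Sigma$. The convergence is $C^k$ away from the point to which the neck shrinks.

The surface $\tilde\Sigma$ agrees with $\Sigma_0$ for s ≥ 2ε. For s ≤ 2ε it is a graph $z=f(\rho)$ with $df/d\rho=as$, so
$$|f_\rho|\le L_1\rho^{1/N},\qquad |f_{\rho\rho}|\le CL_1\rho^{1/N-1}.$$
Thus $\tilde\Sigma$ is bounded in $C^{1,1/N}$ independently of ε.

Along a further subsequence, the potentials converge on the two sides of $\tilde\Sigma$ to bounded harmonic functions $\tilde V_\pm$, and $\tilde V_+$ decays at infinity. Away from the exceptional point the gradients converge up to the boundary, and hence $\Delta/\lambda^2\to\tilde\Delta:=\gamma[\tilde V_+]-\gamma[\tilde V_-]$. A single boundary point does not affect uniqueness for bounded harmonic functions. So $\tilde V_\pm$ are the Dirichlet solutions with data $h_\tau$.

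As ε → 0, all such surfaces $\tilde\Sigma$ tend to $\Sigma_0$ in $C^1$ while remaining bounded in $C^{1,1/N}$. By the boundary estimate and uniqueness, $\nabla\tilde V_\pm$ tend uniformly to the fields of Lemma 1, uniformly in τ.

For small ε, properties 2 and 4 of Lemma 1 therefore hold on every $\tilde\Sigma$ with a fixed margin. Moreover $|\nabla\tilde V_+|^2-|\nabla\tilde V_-|^2\ge c$ for s ≤ 2ε. The boundary is an equipotential there, so (3) gives
$$\tilde\Delta=-\int_0^\rho\left(|\nabla\tilde V_+|^2-|\nabla\tilde V_-|^2\right)\rho\,d\rho\le-\tfrac12c\rho^2.$$
Statements 1–3, divided by the appropriate power of λ, thus hold with a fixed margin in every subsequential limit. With a smaller c, they hold on all of $\mathcal K$ for small λ. ∎

### D. Exact solution of the matching condition

Let χ be a fixed even cutoff in the variable s/ε, with 0 ≤ χ ≤ 1, equal to 1 for $|s|\le3\varepsilon/2$ and to 0 for $|s|\ge2\varepsilon$. Let β be a fixed bump function supported near $s_c$, with $\beta(s_c)=1$. Given a triple in $\mathcal K$, put, for s ≥ 0,
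$$\Phi=-\tfrac12X\left[\tanh\Delta-\beta\tanh\Delta(s_c)\right].$$
Define a new triple, extended to s < 0 by parity, by
$$\begin{aligned}\hat A'&=\chi\,\Phi/D_0'+(1-\chi)Z',&&\hat A=Z\ \text{ for } s\ge2\varepsilon,\\ \hat D'&=\Phi/\hat A'\ \text{ for } s\ge\varepsilon,&&\hat D=D_0\ \text{ for } s\le\varepsilon,\\ \hat\tau&=\min\{1,\max\{0,\tau-\Delta(s_c)\}\}.\end{aligned} \tag{10}$$

We check that the new triple lies in $\mathcal K$. For $|s|\le2\varepsilon$,
$$\frac{\hat A'}{N\rho}=-\chi\,\frac{w^2X}{N^2\rho^2}\,\frac{\tanh\Delta}{2\lambda^2}+(1-\chi)\frac{Z'}{N\rho}.$$
This function is odd, and by (9) and Lemma 2 its norm $\|\cdot\|_*$ is at most C. We fix $L_1\ge C$.

On $[\varepsilon,2\varepsilon]$, Lemma 3(1) and Z′ > 0 bound $\hat A'$ below by a positive number independent of $L_2$ and λ. On $[\varepsilon,3\varepsilon/2]$ we have $\hat D'=D_0'$, so the two definitions of $\hat D$ join smoothly.

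For s ≥ 2ε, $\hat A'=Z'$ has simple zeros at $s_c$ and ℓ and no others. The bracket in Φ is $C^{k,\alpha}$ and vanishes at both points: at $s_c$ by the choice of β, and at ℓ because γ = 0 on the axis. Its quotient by Z′ is therefore $C^{k-1,\alpha}$, and is odd about ℓ. By Lemma 3(4), $\|\hat D\|_{C^{k,\alpha}}/\lambda^2$ has a bound independent of $L_2$ and λ. We fix $L_2$ above this bound.

For each sufficiently small λ, (10) thus maps $\mathcal K$ into itself. The map is continuous in the $C^k$ topology. Indeed, along a convergent sequence of triples the potentials are bounded in $C^{k,\alpha}$, and by uniqueness they converge to the potential of the limit. The images converge accordingly, and their uniform $C^{k,\alpha}$ bounds make that convergence $C^k$.

A continuous self-map of a compact convex subset of a Banach space has a fixed point (Schauder's theorem, Theorem 11.1 of [12]). Lemma 3(3) excludes τ = 0 and τ = 1 at a fixed point, so $\Delta(s_c)=0$. Equations (10) then reduce to (4) on all of Σ.

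We have obtained an exact TSW. It has no horizon, since U is bounded, and both of its ends are asymptotically flat.

## III. Positive matter sources

Put $F=\langle vU_n\rangle$. Adding the equations (5) gives
$$\sigma+P_s+P_\varphi=\frac{F}{2\pi J}. \tag{11}$$

**Outside the band $|s|\le\varepsilon$.** Here $D=O(\lambda^2)$ in $C^2$, and D′ vanishes at the poles. Hence $D'/\rho$ and, by (6), $\langle\theta'\rangle$ are $O(\lambda^2)$. So is $\gamma_n$, by (3) and Lemma 3(4). On the other hand, Lemma 3(2) gives $F/J\ge c\lambda$. Therefore
$$\sigma\ge c\lambda,\qquad P_s,\,P_\varphi=O(\lambda^2), \tag{12}$$
where the O-constants may depend on $L_1$, ε and $L_2$. For small λ, both (1) and the inequalities in (b) hold in this region.

**Inside the band.** Put $q=\lambda^2/w^2$. By (8),
$$D'/\rho=Nq,\qquad \rho'+iD'=Nw^{N-2}(s+i\lambda^2),\qquad A'=Nw^Na.$$
Equation (6) becomes
$$\langle\theta'\rangle=-q-\frac12\frac{d}{ds}\arctan\frac{2\lambda^2sa^2}{1+a^2(s^2-\lambda^4)}.$$
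Since $|a|,|wa'|\le L_1$ and $w\le2\varepsilon$, the last term has magnitude at most $CL_1^2\lambda^2\le CL_1^2\varepsilon^2q$. Hence
$$-2q\le\langle\theta'\rangle\le-q/2.$$

On the band, V is constant and equal to its global maximum, so $U_n>0$ by Hopf's lemma. Equation (3) gives $\gamma_n=\rho U_n^2n_\rho$ there, and Lemma 2 gives $\rho U_n\le C\lambda\le1$. Thus F > 0 and $|\langle v\gamma_n\rangle|\le F$. Substitution in (5) yields
$$4\pi J\sigma\ge(N-2)q+F,\qquad 4\pi JP_s=-Nq,\qquad 4\pi J|P_\varphi|\le2q+F. \tag{13}$$
As N ≥ 4 and $N/(N-2)\le1+\eta$, (11) and (13) complete the proof of (a).

**Total energy.** The area element is $d\mathcal A=2\pi\rho e^{-U}J\,ds$. In the band we have $4\pi J\sigma\le Nq+3F$, $\rho q\le\lambda^2$, $\rho U_n\le C\lambda$ and $\int v\,ds\le C\varepsilon^N$. The band therefore has area at most $C\varepsilon^{2N}$ and energy at most $C(\lambda^2+\lambda\varepsilon^N)$. The rest of the shell has area at least c and, by (12), energy at least cλ. This proves (b).

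At infinity $U\simeq-M/r$. Gauss's theorem on $\mathcal D$, together with (11), gives
$$2M=\int_{-\ell}^{\ell}\rho vU_n\,ds=\int e^U(\sigma+P_s+P_\varphi)\,d\mathcal A>0. \tag{14}$$
Now U = O(λ), the pressures are O(λσ) outside the band, and they are at most 2σ in magnitude inside it. Hence $|2M/\Omega-1|\le C\varepsilon^N+O(\lambda)$. This gives (c) and completes the proof of the theorem. ∎

The NEC does fail at the waist. There $F\le C\lambda q$, so $4\pi J(\sigma+P_s)\le-q/2+3F<0$. By (a) and (b), however, the deficit is nowhere greater than ησ, and its integral over the shell is less than $\eta^2\Omega$.

## IV. Optimality analysis

### A. The constant 1 cannot be lowered

The following is a thin-shell version of topological censorship [13]. We include the argument because the metric is only Lipschitz at the shell. No axial symmetry is assumed.

**Proposition.** *Let two static, horizon-free, asymptotically flat vacuum exteriors be joined along a closed shell, with a metric that is piecewise $C^3$ in Gaussian coordinates. Let $P_1,P_2$ be the principal pressures. Then σ, $\sigma+P_1$ and $\sigma+P_2$ cannot all be positive everywhere.*

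*Proof.* Suppose they are. For a null vector p of unit energy, the surface stress tensor then satisfies
$$S(p,p)=\sigma+P_1p_1^2+P_2p_2^2\ge\text{const}>0,$$
because $p_1^2+p_2^2\le1$.

Write the metric as $d\nu^2+g_\nu$. As in [14], replace $g_\nu$ on $|\nu|\le\nu_0$ by the cubic in ν having the same values and first derivatives at $\pm\nu_0$. In this layer $\partial_\nu^2g=[\partial_\nu g]/2\nu_0+O(1)$, where the bracket denotes the original jump. All other derivatives of order at most two stay bounded. Hence, for small $\nu_0$,
$$\mathrm{Ric}(p,p)=4\pi S(p,p)/\nu_0+O(1)>0$$
in the layer. The new metric is static and $C^{1,1}$. Mollifying it on a compact spatial region gives smooth static metrics that converge in $C^1$ and satisfy $\mathrm{Ric}(p,p)\ge-o(1)$.

Fix a large sphere in each end, and take a light ray of least travel time from the first sphere to the second. The front sent inward from the first sphere starts with negative expansion, and has no focal point on this ray before arrival. The affine length is bounded, so by Raychaudhuri's equation the expansion stays negative.

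The front that arrives simultaneously on the whole second sphere has positive expansion shortly before arrival. By minimality, the first front lies behind this one and touches it on the ray. Its expansion there is therefore at least as large, which is a contradiction. ∎

Together with the theorem, this shows that among such wormholes with σ > 0,
$$\inf\ \max_{\text{shell}}\ \frac{\max(|P_1|,|P_2|)}{\sigma}=1. \tag{15}$$

### B. The mirror identification

If two copies of an exterior are glued by the identity, then $\sigma=-H/4\pi$, where H is the outward mean curvature of Σ. Were σ positive everywhere, the front leaving Σ outward would have negative expansion. The ray argument above, applied to Σ and one large sphere, excludes this. So no regular closed shell obtained by the identification used in [4,5] has σ > 0 throughout.

The total energy of the ZVW shell also deserves a comment. For the shell x = const > 1 of [4], with mass M > 0 and oblateness δ > 0, Eq. (17) of that paper gives, in our units,
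$$\sigma\,d\mathcal A=-\frac{M}{8\pi\delta}\left(\frac{x+1}{x-1}\right)^{\delta/2}\left[4x-4\delta+2x(\delta^2-1)\frac{1-y^2}{x^2-y^2}\right]dy\,d\varphi.$$
With $Y=(x^2-1)\operatorname{arcoth}x$, integration yields
$$\Omega=-\frac M\delta\left(\frac{x+1}{x-1}\right)^{\delta/2}\left[(x-Y)\delta^2-2\delta+x+Y\right]. \tag{16}$$
Setting $x=\coth u$ and using $u<\sinh u$ gives $x^2-Y^2>1$. The quadratic in δ is then positive, and Ω < 0. The positive values reported in [4] come from integrating with a coordinate-dependent weight in place of the proper area. Pointwise positivity, as in (1), does not depend on any such choice.

## V. Conclusion

A closed shell joining two asymptotically flat vacuum regions in Einstein's theory need not have negative energy density anywhere in its rest frame. Outside a narrow band its matter can be as close to dust as desired, and its total energy is then close to the sum of the two asymptotic masses. Inside the band one tension exceeds the density, by an arbitrarily small fraction. By (15), this is the best possible bound.

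The solutions are exact, but they come from a fixed-point argument and are not in closed form. Scaling allows a neck of any size, although in our regime the neck is much smaller than M. We have not specified an equation of state or examined stability. Whether some of these wormholes are stable remains open.
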